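\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[algoruled]{algorithm2e}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red,urlcolor=blue]{hyperref}

\newcommand{\numP}{\#{\bf P}}
\newcommand{\Ex}{\mathop{\mathbb{{}E}}\nolimits}
\renewcommand{\Pr}{\mathop{\mathbb{{}P}}\nolimits}
\newcommand{\Var}{\mathop{\mathrm{Var}}\nolimits}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\eps}{\varepsilon}
\newcommand{\Xbar}{\overline X}
\newcommand{\Orbit}{\mathsf{Orbit}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Counting bases of bicircular matroids by counting rejections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short, self-contained proof of the theorem of Guo and Jerrum that the number of bases of a bicircular matroid admits a fully polynomial-time randomised approximation scheme (FPRAS).
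  For an $n$-vertex graph and relative error $\eps$, the scheme runs in time $O(n^2(\log n)^2\eps^{-2})$, which improves their bound by a factor of~$n$.
\end{abstract}

\maketitle

\section{Introduction}

We revisit the problem of counting bases of a bicircular matroid, that is, spanning subgraphs of a given graph with exactly one cycle in each component.
Exact counting is \numP-complete~\cite{GN06}.
Guo and Jerrum~\cite{GJ21} showed that their ``bicycle-popping'' algorithm draws a uniform basis in expected time $O(n^2)$, where $n$ is the number of vertices.
From it they derived an FPRAS with run-time $O(n^3(\log n)^2\eps^{-2})$.
We prove both results from first principles, the second with the better bound $O(n^2(\log n)^2\eps^{-2})$ (Theorems~\ref{thm:sampling} and~\ref{thm:FPRAS}).

The FPRAS rests on three observations about a loop-erasing random walk.
Written recursively, the walk is ordinary rejection sampling, and its acceptance probabilities telescope to give the number of bases (Lemma~\ref{lem:correct}).
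Once leaves have been removed from the graph, the walk backtracks with probability at most $1/2$, so its cost is at most quadratic in the length of its output (Lemma~\ref{lem:steps}).
If the telescoping product is taken in a random order, most outputs are short (Lemma~\ref{lem:short}).
Beyond these we need only the inequalities of Chebyshev and Markov.

The proof in~\cite{GJ21} imports the correctness theorem and the exact run-time formula for partial rejection sampling~\cite{GJL19}; see~\cite{Jer21} for an exposition of both.
The formula is bounded by injective repairing maps, and a confluence lemma of Eriksson transfers the bound to the random walk.
For the stated counting time, the analysis is then extended to a two-parameter family of distributions, and Kolmogorov's annealing algorithm~\cite{Kol18} is applied twice.
None of these steps is needed here, and our counting algorithm does not call a sampler for bases.

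A second route to an FPRAS, valid for every matroid with an independence oracle, is the rapid mixing of the basis-exchange walk, proved by Anari, Liu, Oveis Gharan and Vinzant~\cite{ALOV19}.
The spectral part of that argument now has short proofs; see Chen and Liu~\cite{CL26}, and Najmias and Tetali~\cite[Appendix~A]{NT26}.
One must still pass from a spectral gap to a sampler, implement the exchanges, and reduce counting to sampling, and it takes further work to do this within the time bound of~\cite{GJ21}.
The argument below is special to bicircular matroids, but it covers everything from the definition to the final run-time.

Several of our ingredients are known.
The walk is Kassel and Kenyon's variant~\cite{KK17} of Wilson's algorithm~\cite{Wil96}, with the cycle weights used in~\cite[Section~6]{GJ21}.
Huber~\cite[Section~5]{Hub17} observed that Wilson's algorithm is a form of recursive rejection sampling, and Lemma~\ref{lem:correct} takes the same view.
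The telescoping product is the analogue of the classical product of Green's functions for spanning trees~\cite{Law18}; Fanuel and Bardenet~\cite{FB24} survey this circle of ideas for cycle-rooted forests.
The closest counting algorithm is that of Anand, Freifeld, Guo, Wang and Wang~\cite{AFGWW25} for sink-free orientations of graphs of minimum degree~$3$.
They also estimate a product over vertices by a local form of popping, and they analyse it through the drift of the length of a path.
The saving from a random order is reminiscent of Knuth's analysis of in situ permutation~\cite{Knu72}.
What we believe to be new is the bound of Lemma~\ref{lem:steps}, which allows for both degree-$2$ vertices and the erasure of long cycles, and its combination with a random order.

\section{Bicycle-popping as rejection sampling}
\label{sec:rejection}

As in~\cite{GJ21}, let $G=(V,E)$ be a connected simple graph with $n$ vertices and $m\ge n$ edges.
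A set $R\subseteq E$ is a \emph{basis} of the bicircular matroid of $G$ if each component of $(V,R)$ contains exactly one cycle.
Write $N\ge1$ for the number of bases.
In run-times we charge unit cost for a uniform choice from a list and for an operation on words of $O(\log(n/\eps))$ bits.

The edge at a vertex of degree~$1$ belongs to every basis, and deleting that vertex gives a bijection with the bases of the smaller graph.
Repeating this takes $O(m)=O(n^2)$ time in total, so we assume from now on that \emph{every vertex has degree at least~$2$}.

An \emph{assignment} on $U\subseteq V$ is a set $\sigma$ of arcs, one from each $v\in U$ to a neighbour of $v$ in~$G$.
The neighbour need not lie in~$U$.
The weight $w(\sigma)$ is $0$ if $\sigma$ contains a directed $2$-cycle, and is otherwise $2^{-c}$, where $c$ is the number of directed cycles in~$\sigma$.
Let $Z(U)$ be the total weight of the assignments on~$U$. Then
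\begin{equation}\label{eqn:ends}
  Z(\emptyset)=1\qquad\text{and}\qquad Z(V)=N.
\end{equation}
Indeed, each component of an assignment on $V$ contains exactly one directed cycle, so an assignment of positive weight becomes a basis when directions are ignored.
A basis with $c$ components arises from exactly $2^c$ assignments, each of weight $2^{-c}$: every cycle may be directed either way, and all other edges must point towards the cycles.

Deleting arcs never decreases the weight, so $Z(U)>0$ for every~$U$.
Let $\rho_U$ be the distribution on assignments on $U$ given by $\rho_U(\sigma)=w(\sigma)/Z(U)$.

The \emph{orbit} of a vertex $v$ in an assignment on $U$ is the sequence $P$ of arcs obtained by following the assignment from $v$ until we arrive at a vertex that is outside $U$ or has been visited before.
It is empty if $v\notin U$.
We write $\abs{P}$ for its number of arcs, and for non-empty $P$ we put
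\[
  a(P)=\begin{cases}
    0,&\text{if $P$ ends at its starting vertex and $\abs P=2$;}\\
    1/2,&\text{if $P$ ends at its starting vertex and $\abs P>2$;}\\
    1,&\text{otherwise.}
  \end{cases}
\]
Algorithm~\ref{alg:orbit} samples an orbit without generating the rest of the assignment.
A \emph{trial} of a call is an iteration of its own loop, excluding the iterations made by its recursive calls.

\begin{algorithm}[ht]
  \caption{$\Orbit(U,v)$}
  \label{alg:orbit}
  \lIf{$v\notin U$}{\KwRet{the empty sequence}}
  \Repeat{$P$ is accepted}{
    Choose a neighbour $u$ of $v$ in $G$ uniformly at random\;
    $P\gets$ the arc $(v,u)$ followed by $\Orbit(U-v,u)$\;
    Accept $P$ with probability $a(P)$\;
  }
  \KwRet{$P$}
\end{algorithm}

\begin{lemma}\label{lem:correct}
  The call $\Orbit(U,v)$ halts with probability~$1$, and its output is distributed as the orbit of $v$ in a sample from~$\rho_U$.
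  If $v\in U$, its number of trials is geometrically distributed with mean $\deg(v)\,Z(U-v)/Z(U)$.
\end{lemma}

\begin{proof}
  We use induction on $\abs U$; there is nothing to prove if $v\notin U$.
  For $v\in U$, consider the following experiment.
  Independently draw $\sigma'$ from $\rho_{U-v}$ and a uniform neighbour $u$ of~$v$.
  Let $\sigma=\sigma'\cup\{(v,u)\}$, let $P$ be the orbit of $v$ in $\sigma$, and accept with probability~$a(P)$.

  Adding the arc $(v,u)$ creates a cycle exactly when $P$ ends at $v$, and that cycle is then~$P$.
  Hence $w(\sigma)=a(P)\,w(\sigma')$, and a given assignment $\sigma$ on $U$ is produced and accepted with probability
  \[
    \frac{w(\sigma')}{Z(U-v)}\cdot\frac{1}{\deg(v)}\cdot a(P)=\frac{w(\sigma)}{\deg(v)\,Z(U-v)}.
  \]
  So the experiment accepts with probability $Z(U)/(\deg(v)Z(U-v))>0$, and conditioned on acceptance $\sigma$ has distribution~$\rho_U$.

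  Now $P$ is the arc $(v,u)$ followed by the orbit of $u$ in~$\sigma'$.
  By the induction hypothesis, a trial of $\Orbit(U,v)$ halts with probability~$1$, and it generates $P$ and the decision to accept with the same joint distribution as the experiment.
  The trials are independent, and the lemma follows.
\end{proof}

\section{Run-time analysis}
\label{sec:run-time}

A \emph{step} is a choice of a random neighbour, at any depth of the recursion.
The run-time of Algorithm~\ref{alg:orbit} is proportional to the number of steps.
To see this, store $U$ as a single bit array, from which each call removes its vertex on entry and to which it restores that vertex on exit.
Keep the arcs on a single stack, so that a call need only report the length and the last vertex of its output.
Each step then accounts for one recursive call and one acceptance test, both with constant overhead.

\begin{lemma}\label{lem:steps}
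  Let $v\in U$, and let $T$ be the number of steps and $P$ the output of $\Orbit(U,v)$.
  Then $\Ex T\le 2\Ex\abs{P}^2$.
\end{lemma}

\begin{proof}
  Just before a step, the vertices of the calls in progress form a path $v=x_0,x_1,\dots,x_\ell$ in~$U$.
  The step chooses a neighbour $u$ of~$x_\ell$.
  Unless $u$ is a vertex of $U$ off the path, the new call returns at once.
  The calls in progress, innermost first, then test sequences that end at $u$, and only a call whose own vertex is $u$ can reject.
  This gives four cases.
  \begin{enumerate}[label=(\alph*)]
    \item If $u\in U$ is off the path, the length of the path becomes $\ell+1$.
    \item If $u\notin U$, the algorithm halts with $\abs P=\ell+1$.
    \item If $u=x_j$ with $j\le\ell-2$, then with probability $1/2$ the algorithm halts with $\abs P=\ell+1$. Otherwise the length of the path becomes~$j$.
    \item If $u=x_{\ell-1}$, the length of the path becomes $\ell-1$.
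  \end{enumerate}
  Define a potential $\Phi$ to be $\ell^2$ while the algorithm is running, and $2\abs P^2$ once it has halted.
  In each of the cases (a), (b) and~(c), the new potential has expectation at least $(\ell+1)^2$; the factor~$2$ makes up for the coin toss in~(c).
  Case~(d) has probability at most $1/\deg(x_\ell)\le1/2$.
  Thus, whatever the history, a step increases $\Phi$ in expectation by at least
  \[
    \tfrac12(\ell+1)^2+\tfrac12(\ell-1)^2-\ell^2=1.
  \]
  Let $\Phi_s$ be the potential after $\min(s,T)$ steps.
  We have shown that $\Ex\Phi_{s+1}-\Ex\Phi_s\ge\Pr[T>s]$.
  Since $\Phi_0=0$, $0\le\Phi_s\le2n^2$, and $T$ is finite with probability~$1$, bounded convergence gives
  \[
    \Ex T=\sum_{s\ge0}\Pr[T>s]\le\lim_{s\to\infty}\Ex\Phi_s=2\Ex\abs P^2.\qedhere
  \]
\end{proof}

The two lemmas already yield the sampling theorem of~\cite{GJ21}.
We record it here, although it is not used for counting.

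\begin{theorem}\label{thm:sampling}
  An exactly uniform basis can be sampled using at most $2n^2$ steps in expectation, and hence in expected time $O(n^2)$.
\end{theorem}

\begin{proof}
  Start with $U=V$.
  While $U$ is non-empty, run $\Orbit(U,v)$ for its first vertex $v$, keep the output $P$, and replace $U$ by the set $U'$ obtained by removing the tails of the arcs of~$P$.

  The assignments on $U$ in which $v$ has orbit $P$ are the sets $P\cup\sigma'$ with $\sigma'$ an assignment on~$U'$.
  No arc of $P$ enters $U'$, so no cycle uses arcs of both $P$ and $\sigma'$, and $w(P\cup\sigma')=w(P)w(\sigma')$.
  Conditioned on the orbit $P$, the rest of a sample from $\rho_U$ therefore has distribution~$\rho_{U'}$.
  By Lemma~\ref{lem:correct} and induction, the arcs we keep form a sample from $\rho_V$, and ignoring directions gives a uniform basis.
  The lengths of the outputs sum to $n$, so their squares sum to at most $n^2$, and Lemma~\ref{lem:steps} gives the bound.
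\end{proof}

This agrees with the tight bound $2n^2-n$ in~\cite{GJ21}, which counts resampled arcs and so leaves out the first arc drawn at each vertex.

\section{Approximating the number of bases}
\label{sec:counting}

Let $v_1,\dots,v_n$ be a uniformly random ordering of $V$.
Put $U_k=\{v_k,\dots,v_n\}$ and $U_{n+1}=\emptyset$.
We shall estimate $Z(U_{k+1})/Z(U_k)$ by counting the trials of $\Orbit(U_k,v_k)$.
That call halts as soon as it meets one of $v_1,\dots,v_{k-1}$, so it becomes cheaper as $k$ grows.

\begin{lemma}\label{lem:short}
  The expected number of steps of $\Orbit(U_k,v_k)$, over both the ordering and the choices of the algorithm, is at most $16n^2/k^2$.
\end{lemma}

\begin{proof}
  Lemma~\ref{lem:steps} holds for each ordering, so it suffices to show that the output $P$ satisfies $\Ex\abs P^2\le8n^2/k^2$.
  For $k=1$ this follows from $\abs P\le n$.

  Let $k\ge2$ and condition on $v_k$, so that $V\setminus U_k$ is a uniform $(k-1)$-subset of $V-v_k$.
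  Reveal whether a vertex of $V-v_k$ lies in $U_k$ only when a step first chooses it.
  The algorithm halts as soon as a vertex outside $U_k$ is revealed.
  Until then, $V\setminus U_k$ is a uniform $(k-1)$-subset of the unrevealed vertices, so each newly revealed vertex lies outside $U_k$ with conditional probability at least $p=(k-1)/n$.
  The tails of the arcs of $P$ are distinct vertices of $U_k$, so $\abs P>j$ requires at least $j$ vertices to be revealed and found to lie in~$U_k$.
  Hence $\Pr[\abs P>j]\le(1-p)^j$, and
  \[
    \Ex\abs P^2\le\sum_{j\ge0}(2j+1)(1-p)^j=\frac{2-p}{p^2}\le\frac{2n^2}{(k-1)^2}\le\frac{8n^2}{k^2}.\qedhere
  \]
\end{proof}

\begin{theorem}\label{thm:FPRAS}
  The number $N$ of bases of a bicircular matroid has an FPRAS with run-time $O(n^2(\log n)^2\eps^{-2})$.
  That is, given $G$ and $0<\eps<1$, one can compute within this time a number $\widehat N$ such that $\Pr\big[|\widehat N-N|\le\eps N\big]\ge3/4$.
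\end{theorem}

\begin{proof}
  We use the usual product estimator (see, for example,~\cite[Chapter~3]{Jer03}), taking more samples where they are cheaper.
  Let $h=\lceil1+\ln n\rceil$, so that $\sum_{k=1}^n1/k\le h$, and let $t_k=\lceil40kh\eps^{-2}\rceil$.
  Draw the ordering once.
  For each $k$, make $t_k$ independent calls to $\Orbit(U_k,v_k)$, and let $\Xbar_k$ be their average number of trials.
  Return $\widehat N=1/Y$, where
  \[
    Y=\prod_{k=1}^n\frac{\Xbar_k}{\deg(v_k)}.
  \]

  To bound the error, fix any ordering.
  The $\Xbar_k$ are then independent, so Lemma~\ref{lem:correct} and~\eqref{eqn:ends} give
  \[
    \Ex Y=\prod_{k=1}^n\frac{Z(U_{k+1})}{Z(U_k)}=\frac1N.
  \]
  A geometric random variable with mean $\mu$ has variance $\mu^2-\mu\le\mu^2$.
  Therefore
  \[
    \Var(NY)=\prod_{k=1}^n\bigg(1+\frac{\Var\Xbar_k}{(\Ex\Xbar_k)^2}\bigg)-1
    \le\prod_{k=1}^n\Big(1+\frac1{t_k}\Big)-1\le e^{\eps^2/40}-1\le\frac{\eps^2}{32}.
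  \]
  By Chebyshev's inequality, with probability at least $7/8$ we have $\abs{NY-1}\le\eps/2$, and hence $|\widehat N-N|\le\eps N$.

  To bound the time, average over the ordering as well.
  By Lemma~\ref{lem:short} and the inequality $t_k\le41kh\eps^{-2}$, the expected total number of steps is at most
  \[
    \sum_{k=1}^n t_k\cdot\frac{16n^2}{k^2}\le656\,n^2h^2\eps^{-2}.
  \]
  Stop and return $0$ if the number of steps exceeds eight times this bound.
  By Markov's inequality this happens with probability at most $1/8$, so the overall failure probability is at most~$1/4$.
  Finally, $\widehat N$ is a ratio of two products of $O(n)$ word-sized integers, which can be multiplied out in time $O(n^2)$.
\end{proof}

The same proofs allow loops and parallel edges, at an extra cost of $O(m)$ for reading the graph and removing leaves.
Regard every edge, including a loop, as two mutually reverse arcs, and let a step choose uniformly among the $\deg(v)$ arcs leaving~$v$.
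In the definitions of $w$ and $a$, a cycle formed by the two arcs of one edge receives the factor $0$, and every other cycle receives the factor~$1/2$.
In Lemma~\ref{lem:steps}, case~(d) is then the reversal of the last arc of the path, and case~(c) covers every other arc that ends on the path.

\begin{thebibliography}{AFGWW25}

\bibitem[AFGWW25]{AFGWW25}
Konrad Anand, Graham Freifeld, Heng Guo, Chunyang Wang, and Jiaheng Wang.
\newblock Sink-free orientations: a local sampler with applications.
\newblock arXiv:2502.05877, 2025.

\bibitem[ALOV19]{ALOV19}
Nima Anari, Kuikui Liu, Shayan Oveis~Gharan, and Cynthia Vinzant.
\newblock Log-concave polynomials {II}: high-dimensional walks and an {FPRAS} for counting bases of a matroid.
\newblock In {\em STOC}, pages 1--12, 2019.

\bibitem[CL26]{CL26}
Xiaoyu Chen and Kuikui Liu.
\newblock Spectral gap of down-up walks via trickle-down: a simplified and sharpened analysis.
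\newblock arXiv:2609.19514, 2026.

\bibitem[FB24]{FB24}
Micha\"el Fanuel and R\'emi Bardenet.
\newblock Cycling in the forest with {W}ilson's algorithm.
\newblock arXiv:2404.14803, 2024.

\bibitem[GJ21]{GJ21}
Heng Guo and Mark Jerrum.
\newblock Approximately counting bases of bicircular matroids.
\newblock {\em Combin. Probab. Comput.}, 30(1):124--135, 2021.

\bibitem[GJL19]{GJL19}
Heng Guo, Mark Jerrum, and Jingcheng Liu.
\newblock Uniform sampling through the {L}ov\'asz local lemma.
\newblock {\em J. ACM}, 66(3):18:1--18:31, 2019.

\bibitem[GN06]{GN06}
Omer Gim\'enez and Marc Noy.
\newblock On the complexity of computing the {T}utte polynomial of bicircular matroids.
\newblock {\em Combin. Probab. Comput.}, 15(3):385--395, 2006.

\bibitem[Hub17]{Hub17}
Mark Huber.
\newblock Partially recursive acceptance rejection.
\newblock arXiv:1701.00821, 2017.

\bibitem[Jer03]{Jer03}
Mark Jerrum.
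\newblock {\em Counting, Sampling and Integrating: Algorithms and Complexity}.
\newblock Birkh\"auser, 2003.

\bibitem[Jer21]{Jer21}
Mark Jerrum.
\newblock Fundamentals of partial rejection sampling.
\newblock arXiv:2106.07744, 2021.

\bibitem[KK17]{KK17}
Adrien Kassel and Richard Kenyon.
\newblock Random curves on surfaces induced from the {L}aplacian determinant.
\newblock {\em Ann. Probab.}, 45(2):932--964, 2017.

\bibitem[Knu72]{Knu72}
Donald~E. Knuth.
\newblock Mathematical analysis of algorithms.
\newblock In {\em Information Processing 71}, pages 19--27. North-Holland, 1972.

\bibitem[Kol18]{Kol18}
Vladimir Kolmogorov.
\newblock A faster approximation algorithm for the {G}ibbs partition function.
\newblock In {\em COLT}, pages 228--249, 2018.

\bibitem[Law18]{Law18}
Gregory~F. Lawler.
\newblock Topics in loop measures and the loop-erased walk.
\newblock {\em Probab. Surv.}, 15:28--101, 2018.

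\bibitem[NT26]{NT26}
Gabriel Najmias and Prasad Tetali.
\newblock Mixing time of a random transpositions chain on {D}yck paths.
\newblock arXiv:2612.13484, 2026.

\bibitem[Wil96]{Wil96}
David~B. Wilson.
\newblock Generating random spanning trees more quickly than the cover time.
\newblock In {\em STOC}, pages 296--303, 1996.

\end{thebibliography}

\end{document}
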